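\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fe}{\mathfrak e}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fu}{\mathfrak u}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\tens}{\otimes}
\newcommand{\la}{\triangleright}
\newcommand{\id}{\mathrm{id}}
\newcommand{\rad}{\operatorname{rad}}
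\newcommand{\Gr}{\mathrm{Gr}}

\begin{document}
\parskip 4pt

\title{Twisting of flat space into quantum spacetimes\\ of Lie algebra type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when the enveloping algebra $U_\hbar(\fg)$, viewed as a quantum spacetime, is a Drinfeld twist of commutative space by a quantum group with finitely many generators. This happens exactly when $\fg$ and an abelian Lie algebra are complements to the same subalgebra of some finite-dimensional Lie algebra. For complex simple $\fg$ we prove that such a twist exists in types $A,B,C,D$ and in none of the five exceptional types. In particular, the spin model $[x_a,x_b]=\imath\lambda\epsilon_{abc}x_c$ is a twist of commutative $\R^3$ by a quantum group with ten generators, and we give the cocycle in closed form.
\end{abstract}

\section{Introduction and Motivation}

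We will decide which quantum spacetimes with relations $[x_a,x_b]=\hbar c_{ab}{}^cx_c$ can be obtained from ordinary flat space by twisting. A twist deforms every covariant construction on the classical space along with its product, so one would like to have one whenever possible. The Moyal plane arises in this way, and so does $\kappa$-Minkowski space \cite{BP}. The general question of which star products come from twists was taken up in \cite{BEWW,DW}, where global obstructions were found on compact symplectic manifolds. The basic case left undecided among spacetimes of Lie algebra type is $U_\hbar(su_2)$, the spin model of 3d quantum gravity \cite{BatMa}.

Several weaker statements are known. Beggs and Majid \cite{BegMa} describe enveloping algebras by cochain twists, which fail the cocycle condition and lead to nonassociative differential forms. Meljanac and \v Skoda \cite{MS} give twists in a Hopf algebroid. The closest earlier result is that of Majid and Osei \cite{MO}, who relate the spin model to 3d $\kappa$-Minkowski space by a cocycle on a bicrossproduct quantum group. Both of their algebras are noncommutative, and their cocycle lives on a different Hopf algebra from those of \cite{BP}, so the two steps cannot simply be composed. In fact no twist by an ordinary Lie algebra of vector fields can produce $U_\hbar(\fg)$ for semisimple $\fg$, see Corollary~\ref{prelie}.

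A quantum group acting on a commutative algebra need not be cocommutative, however. We allow any quantisation of a finite-dimensional Lie bialgebra, with any action, and find that the problem then has a purely Lie-theoretic answer. A twist exists if and only if there is a finite-dimensional Lie algebra with two factorisations into subalgebras
\begin{equation}\label{flat}
\fl=\fs\oplus\fa=\fs\oplus\fg,\qquad \fa\ \text{abelian},
\end{equation}
where the sums are of vector spaces. We call this a {\em flat model} for $\fg$. Geometrically, it is a left-invariant structure on the Lie group which is locally that of a homogeneous space admitting translations. For $su_2$ one can use the conformal flatness of $S^3$. Our main result, Theorem~\ref{main}, is that a complex simple Lie algebra has a flat model precisely when it is classical. This may be compared with flat affine structures, which exist for no simple $\fg$ \cite{Hel}, and flat projective structures, which exist only in type $A$ \cite{Aga,Ura}. All deformations in the paper are formal in $\hbar$.

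Section~2 constructs a cocycle from any two factorisations with a common factor. Section~3 computes it for the classical Lie algebras and for the spin model. Section~4 obtains the converse from the semiclassical limit, and Section~5 rules out the exceptional Lie algebras.

\section{Explicit twists between semiduals}

We work over $k=\R$ or $\C$. All modules over $k[[\hbar]]$ are topologically free and tensor products are completed. We write $U_\hbar(\fg)$ for the algebra generated by $\fg$ with relations $xy-yx=\hbar[x,y]$. A {\em quantum enveloping algebra} is a Hopf algebra $H$ with $H/\hbar H=U(\ff)$ for a Lie algebra $\ff$, and it is of {\em finite type} if $\dim\ff<\infty$.

Our conventions are those of \cite{Ma}. A {\em cocycle} is an element $\chi=1+O(\hbar)$ of $H\tens H$ with
\[ \chi_{12}(\Delta\tens\id)\chi=\chi_{23}(\id\tens\Delta)\chi,\qquad (\epsilon\tens\id)\chi=1.\]
If $A$ is a left $H$-module algebra, then $A_\chi$, with product $\cdot(\chi^{-1}\la(a\tens b))$, is a module algebra for the Hopf algebra $H_\chi$ with coproduct $\chi(\Delta\ )\chi^{-1}$. We say that $U_\hbar(\fg)$ is a {\em twist of flat space} if it is isomorphic to $A_\chi$ for some $H$ of finite type acting on the commutative algebra $A=k[x_1,\dots,x_n][[\hbar]]$.

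\subsection{The scaled semidual of a factorisation}

(i) Let $\fl=\fs\oplus\fm$ be a factorisation of a finite-dimensional Lie algebra into subalgebras. Let $L,S,M$ be the formal groups and let $X=L/S$, with base point $o$. The orbit map $M\to X$ is an isomorphism, and we denote its inverse by $\sigma$. This gives a group law on $X$ and a map $c:S\times X\to S$ by
\begin{equation}\label{defc}
x\cdot y=\sigma(x)y,\qquad s\,\sigma(x)=\sigma(sx)\,c(s,x).
\end{equation}
Associativity in $L$ gives
\begin{equation}\label{matched}
\begin{gathered}
c(ss',x)=c(s,s'x)c(s',x),\qquad c(s,x\cdot y)=c(c(s,x),y),\\
s(x\cdot y)=(sx)\cdot(c(s,x)y).
\end{gathered}
\end{equation}
For $\xi\in\fs$, the derivative $c(\xi,x)$ in the first argument is the $\fs$-component of $\mathrm{Ad}_{\sigma(x)^{-1}}\xi$.

(ii) Choose formal coordinates on $X$ vanishing at $o$, call them $\hbar p_1,\dots,\hbar p_n$, and let $\cO=k[p_1,\dots,p_n][[\hbar]]$. A formal function $f$ on $X$ becomes an element of $\cO$ equal to $f(o)$ modulo $\hbar$. Since $S$ fixes $o$, the Lie algebra $\fs$ acts on $\cO$ by derivations. We let $H=\cO\rtimes U(\fs)$ be the completed cross product.

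Next, let $C=\bigcup_jC_j$ be the space of distributions on $X$ supported at $o$, filtered by order, and let $A$ be the completion of $\bigoplus_j\hbar^jC_j$. Functions act on distributions by multiplication and $\fs$ acts by push-forward. A coordinate lowers the order by one and $\fs$ does not raise it, so $H$ acts on $A$. Neither the algebra $H$ nor the module $A$ depends on $\fm$.

(iii) The complement $\fm$ supplies the remaining structure. Convolution for the group law (\ref{defc}) identifies $C$ with $U(\fm)$, and hence $A$ with $U_\hbar(\fm)$. In a tensor power of $H$ we write $x_j$ for the point of $X$ whose coordinates lie in the $j$th factor, and a suffix on an $\fs$-valued expression indicates the factor in which $\fs$ lies. Define
\begin{equation}\label{coprod}
\Delta f=f(x_1\cdot x_2),\qquad \Delta\xi=\xi_1+c(\xi,x_1)_2,\qquad \epsilon f=f(o),\qquad\epsilon\xi=0.
\end{equation}
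As $o\cdot o=o$, the first formula also defines $\Delta p_i$. The first identity in (\ref{matched}) says that $\Delta$ respects the relations of $\fs$, and the second that it is coassociative. The third says that $\Delta$ respects the cross relations and that $A$ is a module algebra.

Modulo $\hbar$ all the generators are primitive, and $H/\hbar H=U(\fs\ltimes(\fl/\fs)^*)$. A bialgebra deforming a Hopf algebra has an antipode, so $H$ is a quantum enveloping algebra of finite type. It is a scaled form of Majid's bicrossproduct, or semidual, of the factorisation \cite[Chapter~6]{Ma}.

\subsection{Change of complement}

Now suppose that also $\fl=\fs\oplus\fn$, with corresponding maps $\sigma',c'$ and group law $*$ on $X$. There is a unique $t:X\to S$ with
\[ \sigma'(x)=\sigma(x)t(x),\qquad t(o)=1.\]
Such maps are used to classify complements in \cite{AM}. Expanding $\sigma'(x)\sigma'(y)$ and $s\sigma'(x)$ by (\ref{defc}), we find
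\begin{equation}\label{tid}
\begin{gathered}
x*y=x\cdot(t(x)y),\qquad t(x*y)=c(t(x),y)\,t(y),\\
c'(s,x)=t(sx)^{-1}c(s,x)t(x).
\end{gathered}
\end{equation}

To turn these into identities in $H$, let $u=e^\upsilon$, where $\upsilon$ is an $\fs$-valued formal function of the points other than $x_j$ which vanishes when they all equal $o$. Then $\upsilon_j=O(\hbar)$, so $u_j=\exp(\upsilon_j)$ is defined in the tensor power of $H$. For such $u,v$ and any function $f$,
\begin{equation}\label{rules}
u_jv_j=(uv)_j,\qquad u_j^{-1}fu_j=f(\dots,ux_j,\dots),\qquad \Delta_j(u_j)=u_j\,c(u,x_j)_{j+1},
\end{equation}
where $\Delta_j$ is the coproduct in the $j$th factor. The first rule is the Campbell--Hausdorff formula and the second is the exponentiated cross relation. For the third, replace $u$ by $e^{r\upsilon}$. By the first two rules and (\ref{matched}), the right hand side is a one-parameter group in $r$, and by (\ref{coprod}) its generator is $\Delta_j\upsilon_j$.

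\begin{theorem}\label{twist}
Let $\fl=\fs\oplus\fm=\fs\oplus\fn$ and let $H$ be the scaled semidual of the first factorisation. Then $\chi=t(x_1)_2^{-1}$ is a cocycle, $H_\chi$ is the scaled semidual of the second factorisation, and $U_\hbar(\fm)_\chi=U_\hbar(\fn)$.
\end{theorem}
{\bf Proof} Put $T=\chi^{-1}$. By (\ref{rules}),
\begin{align*}
((\Delta\tens\id)T)\,T_{12}&=t(x_1\cdot x_2)_3\,t(x_1)_2=t(x_1)_2\,t(x_1*x_2)_3,\\
((\id\tens\Delta)T)\,T_{23}&=t(x_1)_2\,c(t(x_1),x_2)_3\,t(x_2)_3.
\end{align*}
These agree by (\ref{tid}), and taking inverses gives the cocycle condition. The counit condition is $t(o)=1$. Similarly, (\ref{tid}) and (\ref{rules}) give $T^{-1}(\Delta f)T=f(x_1*x_2)$ and $T^{-1}(\Delta\xi)T=\xi_1+c'(\xi,x_1)_2$. Finally, $T$ acts on $A\tens A$ by push-forward along $(x,y)\mapsto(x,t(x)y)$. The twisted product is therefore convolution for $*$. $\square$

In particular, a flat model for $\fg$ exhibits $U_\hbar(\fg)$ as a twist of flat space.

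\section{Computations for the classical Lie algebras}

\subsection{Orthogonal, symplectic and special linear models}

(i) Let $B$ be a finite-dimensional unital associative algebra with a $k$-linear anti-involution $\dagger$, and let $\fg=\{y\in B: y^\dagger=-y\}$. This covers $so_n$ and $sp_{2n}$. Take
\[ \fl=\left\{\begin{pmatrix}a&b\\ v&-a^\dagger\end{pmatrix}: a\in B,\ b,v\in\fg\right\},\qquad \fs=\{b=0\},\qquad \fa=\{a=v=0\}.\]
The formal group $L$ acts on $X=\fg$ by fractional linear transformations, with $\fa$ acting by translations. The numerical matrix
\[ e=\begin{pmatrix}1/2&1\\ 1/4&1/2\end{pmatrix}\]
is idempotent, so $y\mapsto e\tens y$ embeds $\fg$ in $\fl$ as a subalgebra. Its image is complementary to $\fs$, and we have a flat model. It describes left multiplication on the group in the coordinates given by the Cayley transform.

Let $\Lambda(a)$ and $K(v)$ be the elements of $\fs$ with only $a$, respectively only $v$, nonzero. We use linear coordinates on $X$ and write $y=\hbar p$ for the point $x_1$. The two sections are
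\[ \sigma(y)=\begin{pmatrix}1&y\\0&1\end{pmatrix},\qquad \sigma'(y)=1+e\tens y(1-\tfrac y2)^{-1}=(1-\tfrac y2)^{-1}\begin{pmatrix}1&y\\ y/4&1\end{pmatrix},\]
so that
\[ t(y)=\begin{pmatrix}1+\frac y2&0\\0&(1-\frac y2)^{-1}\end{pmatrix}\begin{pmatrix}1&0\\ y/4&1\end{pmatrix}.\]
By (\ref{coprod}), the momenta $p_i$ and the $\Lambda(a)$ are primitive. The remaining coproduct and the cocycle are
\begin{equation}\label{cayley}
\Delta K(v)=K(v)_1+K(v)_2-\Lambda(yv)_2,\qquad \chi=e^{-\frac14K(y)_2}\,e^{-\Lambda(\log(1+y/2))_2}.
\end{equation}
The twisted addition of momenta comes out as
\[ y*z=y+(1+\tfrac y2)\,z\,(1+\tfrac14yz)^{-1}(1-\tfrac y2)=y+z+\tfrac12[y,z]+\cdots.\]

(ii) For $\fg=sl_n$, let $\fl$ consist of the traceless linear operators on the space of $n\times n$ matrices, and let $\fs$ be the stabiliser of the line through the identity matrix. The left multiplications by $y\in sl_n$ form a complement to $\fs$. So do the maps $Z\mapsto\mathrm{tr}(Z)\,y$, and the product of any two of these is zero. This is again a flat model.

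\begin{corollary}\label{classical}
For $\fg=sl_n,\ so_n$ or $sp_{2n}$, the algebra $U_\hbar(\fg)$ is a twist of flat space.
\end{corollary}

In these models $\fs$ contains a copy of $\fg$ which normalises both complements and acts on them by the adjoint action. It is primitive in both $H$ and $H_\chi$, so the twists preserve the classical adjoint symmetry.

\subsection{The spin model}

Take $B$ to be the quaternions, with a basis $E_a$ of $\fg=su_2$ obeying $E_aE_b=-\frac14\delta_{ab}+\frac12\epsilon_{abc}E_c$. Then $\fl=so_{4,1}$. The Hopf algebra $H$ has the ten generators
\[ p_a,\qquad J_a=\Lambda(E_a),\qquad D=\Lambda(1),\qquad K_a=K(E_a).\]
On commutative polynomials they act as translations, rotations, a dilation and three second order operators proportional to $\hbar$. All are primitive except for
\[ \Delta K_a=K_a\tens1+1\tens K_a+\frac\hbar4\,p_a\tens D+\frac\hbar2\,\epsilon_{abc}\,p_b\tens J_c.\]
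Evaluating the quaternionic logarithm in (\ref{cayley}) gives the following.

\begin{corollary}
The algebra $[x_a,x_b]=\hbar\epsilon_{abc}x_c$ is the twist of the commutative polynomial algebra in three variables by the rotationally invariant cocycle
\[ \chi=\exp\Big(-\frac\hbar4p_a\tens K_a\Big)\exp\Big(-\frac12\ln\big(1+\frac{\hbar^2p^2}{16}\big)\tens D-\frac{2}{|p|}\arctan\big(\frac{\hbar|p|}4\big)\,p_a\tens J_a\Big).\]
\end{corollary}

The usual conventions for the spin model correspond to $\hbar=\imath\lambda$. The same $\fs$ has a third complement, spanned by the translations along a plane through $o$ and the dilations about a point off that plane. Its enveloping algebra is 3d $\kappa$-Minkowski space. Thus flat space and the two spacetimes of \cite{MO} are all twists of one another by cocycles on a single algebra $H$.

\section{Semiclassical limit and the converse}

Let $H$ be any quantum enveloping algebra with classical limit $U(\ff)$, and let $\delta$ be the cobracket on $\ff$ given by $(\Delta-\Delta^{\rm cop})/\hbar$. Let $A$ be an $H$-module algebra such that $A_0=A/\hbar A$ is a polynomial algebra, with induced Poisson bracket $\{\ ,\ \}$. For $w=w^{ij}\xi_i\tens\xi_j\in\ff\tens\ff$ and $a,b\in A_0$ we write
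\[ a_i=\xi_i\la a,\qquad w(a,b)=w^{ij}a_ib_j,\qquad \iota_aw=w^{ij}a_i\,\xi_j.\]
Then $\ff$ acts on $A_0$ by derivations, and the action is Poisson:
\begin{equation}\label{poissonaction}
\xi\la\{a,b\}=\{\xi\la a,b\}+\{a,\xi\la b\}+(\delta\xi)(a,b).
\end{equation}
A cocycle $\chi$ gives $r=(\chi_{21}-\chi)/\hbar$ modulo $\hbar$. This lies in $\wedge^2\ff$ and obeys the classical twist equation \cite[Chapter~8]{Ma}
\begin{equation}\label{cte}
[r_{12},r_{13}]+[r_{12},r_{23}]+[r_{13},r_{23}]=(\delta\tens\id)r+\text{cyclic}.
\end{equation}
The Poisson bracket of $A_\chi$ is $\{a,b\}'=\{a,b\}+r(a,b)$.

We use Lu's Lie algebroid of a Poisson action \cite{Lu}, which depends only on these infinitesimal data. Its space of sections is $(A_0\tens\ff)\oplus\Omega^1(A_0)$. The anchor sends $\xi$ to its action and $da$ to $\{a,\ \}$, and the bracket extends that of $\ff$ by the Leibniz rule and
\begin{equation}\label{lu}
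[da,db]=d\{a,b\},\qquad [\xi,da]=d(\xi\la a)+\iota_a\delta\xi.
\end{equation}

\begin{lemma}\label{graph}
The sections $\theta_a=da+\iota_ar$ have anchor $\{a,\ \}'$ and obey $[\theta_a,\theta_b]=\theta_{\{a,b\}'}$.
\end{lemma}
{\bf Proof} The first statement is immediate. By (\ref{lu}), the $\Omega^1$-component of $[\theta_a,\theta_b]$ is
\[ d\{a,b\}+r^{ij}(a_i\,db_j-b_i\,da_j)=d\{a,b\}'.\]
The other component is
\[ r^{ij}\big(\{a_i,b\}+\{a,b_i\}\big)\xi_j+r^{ij}\big(a_i\,\iota_b\delta\xi_j-b_i\,\iota_a\delta\xi_j\big)+[\iota_ar,\iota_br].\]
By (\ref{poissonaction}), the first two terms equal $\iota_{\{a,b\}}r$ minus the right side of (\ref{cte}) with its first two legs applied to $a,b$. The last term is $\iota_{r(a,b)}r$ plus the left side of (\ref{cte}) applied in the same way. The total is $\iota_{\{a,b\}'}r$. $\square$

\begin{theorem}\label{criterion}
Let $\fg$ be a finite-dimensional real or complex Lie algebra. Then $U_\hbar(\fg)$ is a twist of flat space if and only if $\fg$ has a flat model.
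\end{theorem}
{\bf Proof} One direction is Theorem~\ref{twist}. For the other, suppose that $A$ is commutative and $A_\chi\cong U_\hbar(\fg)$. Then $\{\ ,\ \}=0$, while $\{\ ,\ \}'$ is the linear Poisson bracket on $\fg^*$. Let $\fl$ be the kernel of the anchor in the fibre of Lu's algebroid at the origin of $\fg^*$. It is a finite-dimensional Lie algebra, equal to $\fs\oplus\fa$ where $\fs\subseteq\ff$ is the stabiliser of the origin and $\fa$ is the cotangent space. Here $\fa$ is abelian by (\ref{lu}). By Lemma~\ref{graph}, evaluation of $\theta_a$ at the origin for linear functions $a$ is a Lie algebra map $\fg\to\fl$. Its $\fa$-component is bijective, so its image is another complement to $\fs$. $\square$

Only the Poisson brackets were used in this converse. It therefore applies to any star product with the linear bracket as its classical limit, and equally to smooth functions near the origin of $\fg^*$.

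The proof also identifies the case of classical symmetry. Recall that a pre-Lie structure on $\fg$ is a representation $x\mapsto L_x$ on the vector space $\fg$ with $L_xy-L_yx=[x,y]$. The next statement is closely related to known results on flat contravariant connections \cite{Bou} and differential calculi \cite{MT}.

\begin{corollary}\label{prelie}
The Hopf algebra $H$ in Theorem~\ref{criterion} can be chosen cocommutative if and only if $\fg$ has a pre-Lie structure. This is never so for semisimple $\fg\neq0$.
\end{corollary}
{\bf Proof} If $\delta=0$, then $\fa$ is an ideal by (\ref{lu}), and the action of $\fg$ on $\fa\cong\fg$ is a pre-Lie structure. Conversely, the pairs $(L_x,x)$ form a complement to $gl(\fg)$ in the affine Lie algebra. The translations are an ideal there, so all the generators in (\ref{coprod}) are primitive. The last statement is Helmstetter's theorem \cite{Hel}. $\square$

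\section{Obstruction for the exceptional Lie algebras}

In this section $k=\C$. We suppose that an exceptional simple Lie algebra $\fg$ has a flat model (\ref{flat}) and derive a contradiction. The model will fibre over a Hermitian symmetric space, with a tower of affine spaces as fibre. There are few choices for the base, and none of their stabilisers in $\fg$ can act on the fibre as required.

\subsection{The base of a flat model}

\begin{lemma}\label{parabolic}
If $\fl=\fs+\fa$ is a sum of subalgebras with $\fl$ semisimple and $\fa$ abelian, then $\fs$ is parabolic with abelian nilradical.
\end{lemma}
{\bf Proof} First, $\fs\cap\fa$ lies in the largest ideal of $\fl$ contained in $\fs$, because $U(\fl)=U(\fs)U(\fa)$. Suppose to begin with that $\fs$ is maximal and contains no nonzero ideal, so that the sum is direct. By Morozov's theorem \cite[Chapter~6]{GOV}, $\fs$ is semisimple or parabolic.

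If $\fs$ is semisimple, it acts faithfully on $\fl/\fs\cong\fs^\perp$ and preserves the nondegenerate form there induced by the Killing form. For $s\in\fs$ and $x\in\fa$, let $s_x$ be the $\fs$-component of $[s,x]$. As $\fa$ is abelian, $[s_x,y]=[s_y,x]$ for $x,y\in\fa$. The trilinear form $\langle[s_x,y],z\rangle$ on $\fa\cong\fl/\fs$ is thus symmetric in $x,y$ and antisymmetric in $y,z$, so it vanishes. Hence all $s_x=0$ and $\fa$ is a nonzero abelian ideal, which is impossible.

So $\fs$ is parabolic and $\fl$ is simple. Write $\fs=\fl_{\ge0}$ for the associated grading. The $\fs$-submodule $\fl_{\ge-1}=\fs+(\fl_{\ge-1}\cap\fa)$ is a subalgebra, so it is all of $\fl$ and the nilradical is abelian.

For general $\fs\ne\fl$, choose a maximal subalgebra containing $\fs$. By the above it is $\fp_1\oplus\fl'$, where $\fp_1$ is a parabolic with abelian nilradical in one simple factor and $\fl'$ is the sum of the others. Its intersection with $\fa$ lies in $\fl'$. It follows that $\fs$ projects onto $\fp_1$ and that $\fl'=(\fs\cap\fl')+(\fa\cap\fl')$. By induction $\fs\cap\fl'$ is parabolic in $\fl'$ with abelian nilradical. It is its own normaliser there, so $\fs=\fp_1\oplus(\fs\cap\fl')$. $\square$

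For flag varieties with a commutative unipotent action, compare \cite{Arz}. Returning to (\ref{flat}), let $\fr=\rad\fl$ and choose a Levi subalgebra $\fl_0\supseteq\fg$. The lemma applied to $\fl/\fr$ gives $\fs+\fr=\fp\ltimes\fr$, where $\fp\subseteq\fl_0$ is parabolic with abelian nilradical $\fu$. Then $\fg$ has an open orbit on the flag variety $Y$ of $\fp$, with stabiliser $\fh=\fg\cap\fp$, and
\begin{equation}\label{fibre}
\fp\ltimes\fr=\fs+\fr=\fs\oplus\fh.
\end{equation}
The variety $Y$ is a possibly empty product of irreducible compact Hermitian symmetric spaces. These are the projective spaces, Grassmannians, quadrics $Q^n$, maximal isotropic Grassmannians, and the two exceptional spaces $\Omega_6\subset\PP^{26}$ and $\Omega_7\subset\PP^{55}$ of dimensions $16$ and $27$.

We denote modules by their dimensions. We use the classification of irreducible prehomogeneous vector spaces and their generic stabilisers by Sato and Kimura \cite{SK}, stating the entries as we need them. Open orbits on flag varieties are studied more generally in \cite{Kim,Pop}.

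\begin{lemma}\label{list}
Up to duality, the possible factors of $Y$ are as follows, with the stabiliser in brackets where it is semisimple.
\[
\begin{array}{c|l}
\fg_2& Q^5,\quad \PP^6\ (sl_3),\quad Q^6\ (sl_3),\quad \Gr(2,7),\quad Q^{12}\\
\ff_4& \Omega_6\ (so_9),\quad Q^{24}\ (so_8)\\
\fe_6& \Omega_6,\quad \PP^{26}\ (\ff_4),\quad \Gr(2,27)\ (so_8)\\
\fe_7& \Omega_7,\quad \PP^{55}\ (\fe_6)\\
\fe_8& \text{none}
\end{array}\]
\end{lemma}
{\bf Proof} A factor has dimension at most $\dim\fg$ and carries no nonconstant invariant rational function. For a classical factor let $V$ be the defining module, restricted to $\fg$. The nontrivial irreducible modules of dimension at most $\dim\fg+2$ are the adjoint module and the modules $V_0=7,\,26,\,27$ or $27^*,\,56$ of $\fg_2,\ff_4,\fe_6,\fe_7$ respectively.

Let $i(V)$ be the number of algebraically independent invariants, which is the codimension of a generic orbit. An open orbit on $\PP(V)$ requires $i(V)\le1$, and one on a quadric in $\PP(V)$ requires $i(V)\le2$. We have $i(V_0)=1,2,1,1$, and for the adjoint module $i$ is the rank. The function $i$ is superadditive, and a sum of two modules of type $V_0$ has a further invariant by polarisation or pairing. This leaves $V=7,27,27^*,56$ for projective spaces, and $V=7,\,7+1,\,14,\,26$ for quadrics.

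For $\Gr(j,V)$ with $2\le j\le\frac12\dim V$, the dimension bound forces $j\le3$ and $V=V_0+(\text{trivial})$. Then $\fg\oplus gl_j$ has an open orbit on $V_0\tens\C^j$. By \cite{SK} this happens only for $j=2$ and $\fg=\fg_2,\fe_6$, and in both cases there is a relative invariant. A trivial summand in $V$ would give a linear form on the plane, and evaluating the quadratic or cubic invariant of $V_0$ on its kernel would give a second, independent relative invariant. A ratio of powers of the two would be invariant, so $V=V_0$.

A maximal isotropic Grassmannian with $\dim V=2n$ has dimension $n(n\pm1)/2$. The bound leaves only $\fg_2$ with $V$ orthogonal and $n=4,5$. The first case is $Q^6$. In the second, the half-spin module restricts to $7+7+1+1$, and the ratio of the two invariant linear forms is a nonconstant invariant. Finally, only $\ff_4$ and $\fe_6$ can have an open orbit on $\Omega_6$, and neither has one on $\Omega_7$, as each fixes at least two independent linear forms on $56$. $\square$

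\subsection{The fibre}

Call $(\fq,\fs,\fh)$ a {\em tower} if these are subalgebras of $\fl$ with $\fq=\fs\oplus\fh=\fs+\fr$ for some solvable ideal $\fr$ of $\fq$. An example is (\ref{fibre}). If a subalgebra $\fq'\subseteq\fq$ contains either $\fs$ or $\fh+\fr$, then intersecting with $\fq'$ gives another tower.

Take a series $\rad\fq=\fr_0\supset\fr_1\supset\dots\supset0$ of ideals of $\fq$ with irreducible quotients $V_i=\fr_{i-1}/\fr_i$, and put $\fq_i=\fs+\fr_i$. The radical acts on $V_i$ by scalars, so $V_i$ is irreducible under $\fs$. Hence either $\fq_i=\fq_{i-1}$, or $\fq_{i-1}$ acts transitively on $V_i$ by affine maps with stabiliser $\fq_i$. We call the $V_i$ of the second kind the {\em layers}, and write $W$ for their direct sum. It is a $\fq$-module of dimension $\dim\fh$.

Integrate these actions successively, starting with the simply connected group of $\fq$. Every stabiliser is connected and simply connected, since affine space is contractible. The last one has Lie algebra $\fs$, and the resulting homogeneous space $F$ is contractible. The algebra $\fh$ has an open orbit on $F$ with zero stabiliser.

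The elements of $\rad\fh$ that act nilpotently on $\fl$ form an ideal, by Lie's theorem. Let $\tau$ be its codimension in $\rad\fh$, let $\fk$ be a Levi subalgebra of $\fh$, and call $(\fk,\tau)$ the {\em type} of $\fh$. Part (b) below adapts the volume argument for affine structures \cite{Hel,GH}.

\begin{lemma}\label{towerlem}
In any tower:

{\rm(a)} a semisimple subalgebra of $\fq$ has generic orbits of the same dimension on $F$ and on $W$;

{\rm(b)} if $\tau=0$, then $\fk=0$.
\end{lemma}
{\bf Proof} (a) A Levi subalgebra of $\fs$ is one of $\fq$, so by Malcev's theorem a semisimple subalgebra fixes a point of $F$. The tangent space there is isomorphic to $W$. Exponentiating an invariant complement to the stabiliser of the point linearises the action nearby. The claim follows by analyticity.

(b) The character of $\fs$ on $\wedge^{\rm top}(\fq/\fs)$ extends to $\fq$ as the trace on $W$. So $F$ has a nowhere vanishing semi-invariant holomorphic volume form $\nu$. If $\tau=0$, then $\fh$ acts with trace zero on $W$ and on itself. The contraction of $\nu$ with a basis of $\fh$ is then an $\fh$-invariant function which is nonzero on the open orbit, hence a nonzero constant. Thus every orbit is open, and the simply connected group of $\fh$ covers $F$. This complex group is therefore contractible, which forces $\fk=0$. $\square$

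\begin{lemma}\label{types}
No tower has $\fh$ of type $(\fe_6,1)$, $(so_{10},1)$, $(so_8,2)$, $(so_8,1)$ or $(so_7,1)$.
\end{lemma}
{\bf Proof} Take a counterexample with $\dim\fh$ minimal, and replace $\fq$ by $\fh+\fr$. The first layer $V$ is now irreducible under $\fk$. The algebra $\fh$ acts on it affinely with an open orbit, and the stabiliser $\fh'$ belongs to a smaller tower.

If $\rad\fh$ has an open orbit on $V$, then $\fh=\fh'+\rad\fh$, so $\fh'$ has type $(\fk,\tau')$ with $\tau'\le\tau$. Otherwise $\fk$ acts nontrivially on $V$ and, by irreducibility, the image of $\fh$ contains no translations. This image is then $\fk$ or $\fk\oplus\C$. It fixes a point, so it acts linearly, with $\C$ acting by scalars. By \cite{SK}, the nontrivial irreducible modules on which $\fk\oplus\C$ has an open orbit are the following, up to outer automorphisms.
\[
\begin{array}{c|cccccc}
\fk&\fe_6&so_{10}&so_8&so_7&so_7&so_{10}\\ \hline
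V&27&10&8&7&8&16\\
\text{stabiliser}&\ff_4&so_9&so_7&so_6&\fg_2&(so_7\oplus\C)\ltimes\C^8
\end{array}\]
In the first five cases $\fk$ has a nonconstant invariant, so the scalars are present. Then $\rad\fh'$ is the kernel of the action of $\rad\fh$ on $V$, and $\tau$ drops by one. In the last case $\C^8$ consists of nilpotent elements of $\fk$, and $\fh'$ has type $(so_7,\tau')$ with $\tau'\le1$.

In every case $\fh'$ either has one of the listed types, or has $\tau'=0$ and a nonzero Levi subalgebra. This contradicts minimality or Lemma~\ref{towerlem}(b). $\square$

\subsection{Classification for simple Lie algebras}

We can now combine the information about the base and the fibre.

\begin{theorem}\label{main}
Let $\fg$ be a complex simple Lie algebra. Then $U_\hbar(\fg)$ is a twist of flat space if and only if $\fg$ is of type $A$, $B$, $C$ or $D$.
\end{theorem}
{\bf Proof} By Corollary~\ref{classical} and Theorem~\ref{criterion}, it remains to exclude the tower (\ref{fibre}) for exceptional $\fg$. Lemma~\ref{towerlem}(b) does this whenever $\fh$ is semisimple and nonzero. This covers the case where $Y$ is a point, and hence $\fe_8$. As before, two independent invariant linear forms rule out an open orbit on a projective variety spanning its ambient space.

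{\em The case $\ff_4$.} The stabiliser $so_8$ fixes two linear forms on $26$ and three on $27$, while $so_9$ fixes two on $27$. So $Y$ has at most one factor and $\fh$ is semisimple.

{\em The case $\fe_7$.} A factor $\PP^{55}$ has stabiliser $\fe_6$ and allows no other factor. For $Y=\Omega_7$ and $\Omega_7^2$, the algebra $\fh$ is a parabolic and its Levi factor respectively, both of type $(\fe_6,1)$. For $\Omega_7^3$ it is $\ff_4$, which allows no fourth factor. Lemmas~\ref{towerlem} and~\ref{types} exclude all of these.

{\em The case $\fe_6$.} If $\PP^{26}$ or its dual is a factor, then $\fh$ is semisimple by the case $\ff_4$. If $\Gr(2,27)$ or its dual is a factor, any other factor has dimension at most $28$ and is ruled out by the linear forms fixed by $so_8$, so $\fh=so_8$. Otherwise, up to duality, $Y=\Omega_6^a\times(\Omega_6^*)^b$ with $a\ge b$ and $a+b\le4$. The case $(2,2)$ has an invariant cross-ratio of pairings. The other generic stabilisers have the following types.
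\[
\begin{array}{c|cccc}
(a,b)&(1,0),\ (1,1)&(2,0),\ (3,0)&(2,1)&(4,0),\ (3,1)\\ \hline
\text{type}&(so_{10},1)&(so_8,2)&(so_7,1)&(\fg_2,0)
\end{array}\]
Indeed, the first column is a parabolic and its Levi factor. The second comes from two or three diagonal idempotents of the exceptional Jordan algebra, with stabilisers $(so_8\oplus\C^2)\ltimes\C^{16}$ and $so_8\oplus\C^2$. For the third, $so_{10}\oplus\C$ acts on a big cell of the further factor as a half-spin module. For the fourth, $so_8\oplus\C^2$ acts on it as a sum of two inequivalent $8$'s. The same two lemmas apply.

{\em The case $\fg_2$.} For $Y=\PP^6$ or $Q^6$ the stabiliser is semisimple. The stabiliser of two generic vectors in $7$ is a subalgebra $sl_2$, under which $7=2+2+1+1+1$. It follows that a product of two $6$-dimensional factors has no open orbit, and that $\fh=sl_2$ for $Q^5\times\PP^6$ and $Q^5\times Q^6$. We are left with
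\[ Y=Q^{12},\quad\Gr(2,7),\quad Q^5\times Q^5,\quad Q^5,\qquad\text{where}\quad\dim F=2,\ 4,\ 4,\ 9.\]

Write $\fl_0=\fl'\oplus\fl''$ and $\fp=\fp'\oplus\fl''$, where $\fl''$ is the kernel of the action on $Y$. We claim that the projection $\fg''$ of $\fg$ to $\fl''$ acts trivially on $F$. By Lemma~\ref{towerlem}(a) this is clear if $\dim F<7$. If $Y=Q^5$ and $\fg''$ acts nontrivially, then $W=7+1+1$ under $\fg''$, and the commuting subalgebra $so_5\subset\fp'$ acts trivially on $W$. So $so_5$ and $\fu=[so_5,\fu]$ act trivially on $F$, and $\fh$ acts through $\C\oplus\fg''$. But the generic orbits of $\fg''$ have codimension $3$, a contradiction. We may therefore replace $\fg$ and $\fh$ by their projections to $\fl'$ and use the tower with $\fq=\fp'\ltimes\fr$. Its layers are irreducible modules for the semisimple part of $\fp'$.

For $Q^{12}\subset\PP(\fg_2)$, the two-dimensional algebra $\fh$ contains the centraliser of a vector representing the base point, so it equals that centraliser. Thus $\fh\subset so_{12}\ltimes\fu$. This acts trivially on $F$, since $so_{12}$ acts trivially on $W$ and $\fu=[so_{12},\fu]$.

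For $\Gr(2,7)$ and $Q^5\times Q^5$, the algebra $\fh$ contains the above $sl_2$, which must have $3$-dimensional orbits on $W$ by Lemma~\ref{towerlem}(a). In the first case it projects trivially to the factor $sl_2$ of $\fp'$, and the factor $sl_5$ acts trivially on $W$. In the second case $W$ is trivial or a spin module of one $so_5$, which restricts to $2+1+1$. Both cases are impossible.

Finally let $Y=Q^5$, so that $\fp'=(so_5\oplus\C)\ltimes\fu$ and the layers have dimension $1$, $4$ or $5$. Here $\fh$ is a parabolic of $\fg_2$, and $[\fh,\fh]$ is perfect of codimension one and of type $(sl_2,0)$. In the grading defined by $\fh$, the module $7$ has degrees $-2,\dots,2$, while $\fh$ has nonzero elements of degree $3$. These act as zero on the base line $\ell$ and on $\ell^\perp/\ell$, so $\fh\cap\fu\neq0$. Let $V$ be the first layer. The subalgebra $\fu$ acts on it by translations, through an $so_5$-equivariant map $\fu\to V$.

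If $\dim V=1$, the stabiliser in $\fh$ is $[\fh,\fh]$, contrary to Lemma~\ref{towerlem}(b). If $\dim V=4$, then $\fu$ acts trivially and $\fp'$ acts linearly. The graded pieces of $V$ have dimensions $1,2,1$, so $V$ has a one-dimensional quotient on which $\fh+\fr$ acts affinely. Passing to the stabiliser of a point of this quotient gives the same contradiction.

So $\dim V=5$. The fibre $F'$ of $F\to V$ has either four trivial layers or a single spin layer. If $\fu$ acts nontrivially on $V$, the stabiliser in $\fp'$ is a Levi factor, and the stabiliser in $\fh$ is that of a generic point of $Q^5\times Q^5$. Its $sl_2$ again has no $3$-dimensional orbit on the remaining layers.

If $\fu$ acts trivially on $V$, the stabiliser in $\fp'$ is $so_4\ltimes\fu$, and this must have an open orbit on $F'$. When the remaining layers are trivial, $so_4$ and $[so_4,\fu]$ act trivially on $F'$, leaving orbits of dimension at most one. When there is a spin layer, $\fu$ acts on it by translations through a map of $so_4$-modules
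\[ (2,2)+(1,1)\longrightarrow(2,1)+(1,2),\]
which is zero. Then $\fh\cap\fu$ fixes the base point of $F$, contradicting $\fh\cap\fs=0$. $\square$

\end{document}
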